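\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\ben}{\mathbb N}
\newcommand{\bez}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\flow}{\operatorname{flow}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Combining the density Hales-Jewett Theorem\\ with polynomial Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
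By the density Hales-Jewett Theorem, a dense set of long words over a finite alphabet contains all instances of some variable word. We show that the number of occurrences of the variable can be required to be a square. More generally, the numbers of occurrences of $n$ variables can be required to be $P_1(t),\ldots,P_n(t)$, where the $P_i$ are given integer polynomials with positive leading coefficient and no constant term, and $t$ is a finite sum from a given sequence. McCutcheon had obtained the linear case, and the case of squares over two letters.

As a consequence we extend a theorem of Hindman, Strauss, and Zamboni from piecewise syndetic sets to sets of positive density and, for cancellative semigroups, add polynomial conditions to its linear ones. We also answer one of their questions about compact subsemigroups of $(\beta\ben)^k$.

The proof uses limits along idempotent ultrafilters, together with a group of permutations of the positions in a word. The symmetry under this group turns the replacement of letters into a commuting family of operators.
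\end{abstract}

\section{Introduction}

Fix a finite nonempty alphabet $\A$. We write $S_0$ for the free semigroup on $\A$, $\A^N$ for its set of words of length $N$, and $\A^*$ for $S_0$ with the empty word adjoined. Put $\omega=\ben\cup\{0\}$ and $[N]=\{1,\ldots,N\}$. Let $v_1,v_2,\ldots$ be new symbols, called {\it variables}. For $n\in\ben$, $S_n$ is the semigroup of words over $\A\cup\{v_1,\ldots,v_n\}$ in which all $n$ variables appear. If $w\in S_n$, then $|w|_{v_i}$ counts the occurrences of $v_i$. For $\vec a\in\A^n$, the {\it instance\/} $w(\vec a)$ is obtained by substituting $a_i$ for $v_i$.

Our starting point is the density form of the Hales-Jewett Theorem.

\begin{theorem}[H. Furstenberg and Y. Katznelson]\label{DHJ}
Let $\delta>0$. If $N$ is large enough and $D\subseteq\A^N$ satisfies $|D|\geq\delta|\A|^N$, then $D$ contains all instances of some $w\in S_1$.
\end{theorem}

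\begin{proof} \cite{FK91}; see also \cite{Po}.\end{proof}

We are interested in what more can be demanded of $w$. Hindman, Strauss, and Zamboni \cite{HSZ} studied this for piecewise syndetic sets. A set $D\subseteq S_0$ is {\it piecewise syndetic\/} if there is a finite $K\subseteq S_0$ such that each finite $H\subseteq S_0$ has a translate $Hy$ inside $\bigcup_{x\in K}\{w:xw\in D\}$.

\begin{definition}
A homomorphism $\nu:S_n\to S_0$ is {\it $S_0$-preserving\/} if $\nu(xwy)=x\nu(w)y$ for all $w\in S_n$ and $x,y\in\A^*$. A homomorphism $\tau$ from $S_n$ to a semigroup is {\it $S_0$-independent\/} if $\tau(xwy)=\tau(w)$ for all such $w,x,y$.
\end{definition}

\begin{theorem}[N. Hindman, D. Strauss, and L. Zamboni]\label{HSZth}
Let $(T,+)$ be a commutative semigroup and let $M$ be a $k\times m$ matrix over $\omega$. (Integer entries are allowed if $T$ is cancellative, and rational entries if $T$ lies in a rational vector space.) Let $\psi:S_n\to T^m$ be an $S_0$-independent homomorphism. Let $p_1,\ldots,p_k$ be idempotents in $\beta T$ such that, for every choice of $B_i\in p_i$, some $w\in S_n$ has $M\psi(w)\in B_1\times\cdots\times B_k$.

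If $D\subseteq S_0$ is piecewise syndetic and $F$ is a finite nonempty set of $S_0$-preserving homomorphisms, then $w$ can always be chosen so that also $\nu(w)\in D$ for all $\nu\in F$.
\end{theorem}

\begin{proof} \cite[Theorem 2.10]{HSZ}.\end{proof}

For example, $|w|_{v_1}$ can be placed in the set $FS(\langle x_j\rangle_{j=1}^\infty)$ of finite sums of any sequence in $\ben$. Chakraborty and Goswami \cite{CG} gave versions of Theorem \ref{HSZth} for the larger class of $J$-sets, again with linear conditions on $w$. The earlier result closest to ours is the following.

\begin{theorem}[R. McCutcheon]\label{McC}
In Theorem \ref{DHJ} one may require $|w|_{v_1}$ to lie in a set $FS(\langle x_j\rangle_{j=1}^\infty)$ given in advance. If $|\A|=2$, one may instead require $|w|_{v_1}$ to be a square.
\end{theorem}

\begin{proof} \cite{M}.\end{proof}

For colorings, squares are available over every alphabet because of the polynomial Hales-Jewett Theorem.

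\begin{theorem}[V. Bergelson and A. Leibman]\label{PHJ}
Let $\BB$ be a finite nonempty set and let $\ell,r\in\ben$. There is $N$ such that, for each $r$-coloring of $\BB^{[N]^\ell}$, there are a nonempty $\gamma\subseteq[N]$ and points $x_b$ $(b\in\BB)$ of one color which agree outside $\gamma^\ell$ and satisfy $x_b\equiv b$ on $\gamma^\ell$.
\end{theorem}

\begin{proof} \cite{BL99}; for this formulation see \cite{W}.\end{proof}

The density version of Theorem \ref{PHJ} was conjectured by Bergelson \cite{B96}. To our knowledge it is open even for $\ell=|\BB|=2$; see \cite{BR,Ze} for recent accounts. We do not settle it. We do obtain, over every alphabet, what it predicts about the {\it number\/} of occurrences of the variables.

\begin{definition}
A nonzero $P\in\bez[x_1,\ldots,x_d]$ with $P(0)=0$ is {\it positive\/} if its coefficients are nonnegative, or if $d=1$ and its leading coefficient is positive.
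\end{definition}

\begin{theorem}\label{main}
Let $P_1,\ldots,P_n\in\bez[x_1,\ldots,x_d]$ be positive, let $p$ be an idempotent in $\beta(\ben^d)$, let $B\in p$, and let $\delta>0$. There is $N_0$ such that, whenever $N\geq N_0$ and $D\subseteq\A^N$ satisfies $|D|\geq\delta|\A|^N$, there exist $w\in S_n$ and $t\in B$ with
\[\{w(\vec a):\vec a\in\A^n\}\subseteq D\qquad\hbox{and}\qquad |w|_{v_i}=P_i(t)\ \hbox{ for all }i\in[n].\]
\end{theorem}

We know of no earlier proof even for three letters, $n=1$, $P_1(t)=t^2$, and $B=\ben$. Theorem \ref{main} contains Theorems \ref{DHJ} and \ref{McC}. By taking $\A\subseteq\bez^r$ and adding the letters of a word, one also recovers the configurations $\{x+\sum_iP_i(t)a_i:\vec a\in\A^n\}$, with $t\in B$, of the polynomial Szemer\'edi theorems in \cite{BL96,BM}. Our proof gives no bound for $N_0$.

The plan of the proof is the method of primitive extensions of Furstenberg and Katznelson \cite{FK78,FK85}, as adapted to polynomials in \cite{BL96,BM,ZK}. Those papers treat commutative or nilpotent groups, and words do not supply such a group. What makes the method applicable here is that the numbers $|w|_{v_i}$ are unchanged when the positions of $w$ are permuted.

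In Section \ref{secrandom} we use this symmetry to construct commuting operators, and in Section \ref{seclimits} we study their polynomial limits. Sections \ref{secprim} and \ref{secmix} give the structure theory. Theorem \ref{main} is proved in Section \ref{secrec}. In Section \ref{seccombine} we deduce the extension of Theorem \ref{HSZth}, and in Section \ref{seccpt} we answer \cite[Question 4.10]{HSZ}.

We close the introduction with our conventions on ultrafilters, for which \cite{HS} is the reference. The sets which belong to some idempotent of $\beta(\ben^d)$ are exactly those containing a set $FS(\langle x_j\rangle_{j=1}^\infty)$ \cite[Theorem 5.12]{HS}. Until the end of Section \ref{secrec} we fix an idempotent $p\in\beta(\ben^d)$. ``For almost all $t$'' means ``for all $t$ in some member of $p$'', and $\lim_t$ is the limit along $p$. Expressions need only be defined for almost all $t$. For a tuple $\vec t=(t_1,\ldots,t_s)$ both notions are iterated, with $t_1$ outermost.

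Write $t_\gamma=\sum_{j\in\gamma}t_j$, and write $\gamma<\gamma'$ if $\max\gamma<\min\gamma'$. If $\gamma_1<\cdots<\gamma_s$ are nonempty subsets of $[N]$ and $\xi$ takes values in a compact Hausdorff space, then $p+p=p$ gives
\begin{equation}\label{idem}
\lim_{t_1,\ldots,t_N}\xi(t_{\gamma_1},\ldots,t_{\gamma_s})=\lim_{t_1,\ldots,t_s}\xi(t_1,\ldots,t_s).
\end{equation}
All Hilbert spaces are real. The next lemma is a standard form of the van der Corput inequality.

\begin{lemma}\label{vdC}
If $\langle x_t\rangle$ is bounded in a Hilbert space and $x=\lim_tx_t$ weakly, then $\|x\|^2\leq\lim_h\lim_t\langle x_{t+h},x_t\rangle$.
\end{lemma}

\begin{proof}
Call the right side $c$, and let $y=\frac1q\sum_{j=1}^qx_{t_j+\cdots+t_q}$. By (\ref{idem}), $y$ has iterated weak limit $x$, and the inner product of any two different summands has limit $c$. So $\|x\|^2\leq\lim\|y\|^2\leq(1-\frac1q)c+\frac1q\sup_t\|x_t\|^2$. Let $q\to\infty$.
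\end{proof}

\section{Random sets of words}\label{secrandom}

Theorem \ref{main} is trivial if $|\A|=1$, so through Section \ref{secrec} we assume that $|\A|\geq2$.

\begin{definition}
Let $I=\A\times\ben$ and define $\kappa:I\to\A$ by $\kappa(a,j)=a$. A permutation $\sigma$ of $I$ acts on $\A^I$ by $\sigma z=z\circ\sigma^{-1}$.
\begin{itemize}
\item[(a)] $Z$ is the set of $z\in\A^I$ which differ from $\kappa$ at only finitely many points, and $G$ is the group of permutations $\sigma$ with $\sigma\kappa\in Z$.
\item[(b)] For finite $V\subseteq I$, $G_V$ is the subgroup of $G$ fixing $V$ pointwise, and $Z_V=\{z\in Z:z=\kappa\hbox{ on }V\}$.
\item[(c)] The {\it type\/} of a finite nonempty family $\langle z_i\rangle_{i\in R}$ in $Z$, or in $\A^N$, records for each nonconstant $c\in\A^R$ the number of positions $y$ with $\langle z_i(y)\rangle_{i\in R}=c$.
\item[(d)] Let $\Pi=\{(a,b)\in\A^2:a\neq b\}$. A {\it flow\/} is a member of $\omega^\Pi$, and $\flow(z,z')$ is the type of the pair $(z,z')$.
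\end{itemize}
\end{definition}

\begin{lemma}\label{type}
If $\langle z_i\rangle_{i\in R}$ and $\langle z_i'\rangle_{i\in R}$ are families in $Z_V$ of the same type, then some $\sigma\in G_V$ has $\sigma z_i=z'_i$ for all $i$.
\end{lemma}

\begin{proof}
On $I\setminus V$, each nonconstant column occurs equally often in the two families, and each constant column occurs infinitely often in both. Let $\sigma$ match these positions and fix $V$. It takes a member of $Z$ into $Z$, so it belongs to $G$.
\end{proof}

Let $X=\{0,1\}^Z$, a compact metrizable space on which $G$ acts by $(\sigma x)(z)=x(\sigma^{-1}z)$. The following is a symmetric variant of the correspondence principle of \cite{FK91}.

\begin{lemma}\label{corr}
Suppose that for infinitely many $N$ we are given $D_N\subseteq\A^N$ with $|D_N|\geq\delta|\A|^N$. There is a $G$-invariant Borel probability measure $\mu$ on $X$ such that
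\begin{itemize}
\item[(1)] $\mu\{x:x(\kappa)=1\}\geq\delta$, and
\item[(2)] if $R\subseteq Z$ is finite and nonempty and $\mu\{x:x\equiv1\hbox{ on }R\}>0$, then some $D_N$ contains a family of the same type as $\langle z\rangle_{z\in R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $R$ and large $N$, choose a random family $\langle w_z\rangle_{z\in R}$ in $\A^N$ as follows. Put the nonconstant columns prescribed by the type of $R$ at uniformly random distinct positions, and fill the other positions with independent uniformly random constant columns. Let $\mu_{N,R}$ be the law of $\langle 1_{D_N}(w_z)\rangle_{z\in R}$. As $Z$ is countable, we may pass to a subsequence along which $\mu_{N,R}\to\mu_R$ for every $R$.

If $R'\subseteq R$, the subfamily indexed by $R'$ is produced by the rule for $R'$, except that a bounded number of additional random positions receive prescribed constant columns. Overwriting a random position of a uniformly random $w\in\A^N$ by the letter $a$ produces the law with density $|\A|\,|w|_a/N$, and this density tends to $1$ in $L^1$. Applying this once for each additional position shows that the measures $\mu_R$ are consistent.

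They therefore define a measure $\mu$ on $X$. It is $G$-invariant because $G$ preserves types. Both (1) and (2) hold by construction.
\end{proof}

\begin{definition}
Let $G$ act orthogonally on a Hilbert space $\cH$. A finite set $V\subseteq I$ {\it supports\/} $f\in\cH$ if $\sigma f=f$ whenever $\sigma\in G_V$ and $\sigma\kappa=\kappa$. In that case $f$ is {\it local}, and for $z\in Z_V$ we put $f_z=\sigma f$, where $\sigma\in G_V$ and $\sigma\kappa=z$. We call $\cH$ a {\it $G$-space\/} if its local vectors are dense.
\end{definition}

The vector $f_z$ does not depend on $\sigma$ or $V$, and $\sigma f_z=f_{\sigma z}$ for $\sigma\in G_V$. By Lemma \ref{type}, then, {\it a $G$-invariant quantity formed from vectors $(f_i)_{z_i}$, where $V$ supports each $f_i$ and each $z_i\in Z_V$, depends only on the type of $\langle z_i\rangle$.} We use this repeatedly.

Suppose that $V$ supports $f$, that $y\in Z_V$, and that the finite set $V'$ contains $V$ and all points where $y\neq\kappa$. For $z\in Z_{V'}$ let $y\sqcup z$ agree with $y$ on $V'$ and with $z$ elsewhere. If $\sigma\in G_{V'}$ and $\sigma\kappa=z$, then $\sigma y=y\sqcup z$. Hence $V'$ supports $f_y$ and
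\begin{equation}\label{compose}
(f_y)_z=f_{y\sqcup z}.
\end{equation}
Similarly, for any $\pi\in G$, the vector $\pi f$ is supported by $\pi V$ together with the points where $\pi\kappa\neq\kappa$. An operator commuting with $G$ preserves supports and commutes with $f\mapsto f_z$.

For any $G$-invariant $\mu$, the function $x\mapsto x(\kappa)$ is supported by $\emptyset$, and its translates generate the cylinder functions. So $L^2(\mu)$ is a $G$-space.

The operators in the next lemma change letters at positions not previously used. They are analogous to the weak limits of permutations used by Olshanski \cite{O}.

\begin{lemma}\label{Lu}
On a $G$-space there are contractions $L_u$, one for each flow $u$, with the following properties.
\begin{itemize}
\item[(1)] If $V$ supports $f$ and $g$, and $z,z'\in Z_V$, then $\langle f_{z'},g_z\rangle=\langle L_{\flow(z,z')}f,g\rangle$.
\item[(2)] Each $L_u$ commutes with $G$.
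\item[(3)] $L_0$ is the identity and $L_{u'}L_u=L_{u+u'}$.
\item[(4)] $L_uf$ lies in the closed convex hull of $Gf$ for each local $f$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{type}, $\langle f_{z'},g_z\rangle$ depends only on $f$, $g$, and $u=\flow(z,z')$. It is unchanged when $V$ is enlarged. Thus it is a bilinear form of norm at most $1$ on the local vectors, and this defines $L_u$ satisfying (1).

For (2), let $\pi\in G$ and let $f,g$ be local. Choose a support $V$ of $f$ and $g$ so large that $\pi V$ supports $\pi f$ and $\pi g$, and $\pi\kappa=\kappa$ outside $\pi V$. Pick $\sigma\in G_V$ with $\flow(\kappa,\sigma\kappa)=u$, and let $\sigma'=\pi\sigma\pi^{-1}\in G_{\pi V}$. Then $\flow(\kappa,\sigma'\kappa)=\flow(\pi\kappa,\sigma'\pi\kappa)=u$. Hence
\[\langle L_u\pi f,\pi g\rangle=\langle\sigma'\pi f,\pi g\rangle=\langle\sigma f,g\rangle=\langle L_uf,g\rangle.\]

For (3), let $V$ support $f$ and $g$, and so also $L_uf$. Take $y$ and $z$ as in (\ref{compose}), with $\flow(\kappa,y)=u'$ and $\flow(\kappa,z)=u$. Then
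\[\langle L_{u'}L_uf,g\rangle=\langle(L_uf)_y,g\rangle=\langle L_u(f_y),g\rangle=\langle f_{y\sqcup z},g\rangle=\langle L_{u+u'}f,g\rangle.\]

If (4) failed, some $g$ would strictly separate $L_uf$ from the bounded set $Gf$, and we could take $g$ local. But then $\langle L_uf,g\rangle=\langle\sigma f,g\rangle$ for some $\sigma\in G$.
\end{proof}

\section{Limits along polynomial flows}\label{seclimits}

Fix $\ell\in\ben$. For $P\in\bez[x_1,\ldots,x_d]$ with $P(0)=0$, put
\[\Delta_hP(t)=P(t+h)-P(t),\qquad\partial_hP(t)=P(t+h)-P(t)-P(h).\]
The operator $\Delta_h$ is defined by the same formula on all polynomials.

\begin{definition}
$\cQ$ is the set of such $P$, of degree at most $\ell$, such that for each $j\in\ben$ one has $\Delta_{t_1}\cdots\Delta_{t_j}P(0)\geq0$ for almost all $(t_1,\ldots,t_j)$. The members of $\cU=\cQ^\Pi$ are {\it polynomial flows}.
\end{definition}

The set $\cQ$ is closed under addition. If $P\in\cQ$, then $\partial_hP\in\cQ$ for almost all $h$. If $u\in\cU$, then $u(t)$ is a flow for almost all $t$.

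Every positive polynomial $P$ of degree at most $\ell$ is in $\cQ$. This is clear for nonnegative coefficients. If $d=1$ and $j\leq\deg P$, then $\Delta_{t_1}\cdots\Delta_{t_{j-1}}P$ is nonconstant with positive leading coefficient, so the required inequality holds for all large $t_j$. Differences of higher order vanish.

\begin{definition}
On a $G$-space, for $u\in\cU$, let $Q_u=\lim_tL_{u(t)}$ in the weak operator topology. For a vector $f$, let $\Lambda(f)=\{u\in\cU:Q_uf=f\}$, and let $\Gamma(f)$ be the additive group generated by $\Lambda(f)$.
\end{definition}

The $Q_u$ are contractions which commute with $G$ and with each other. For local $f$, $Q_uf$ is in the closed convex hull of $Gf$. Since all these operators are contractions, $u\in\Lambda(f)$ if and only if $\langle Q_uf,f\rangle=\|f\|^2$, and this holds if and only if $\lim_t\|L_{u(t)}f-f\|=0$. So if $V$ supports $f$, and $z(t),z'(t)\in Z_V$ satisfy $\flow(z(t),z'(t))=u(t)$, then Lemma \ref{Lu}(1) gives
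\begin{equation}\label{rigid}
u\in\Lambda(f)\quad\Longleftrightarrow\quad\lim_t\|f_{z(t)}-f_{z'(t)}\|=0.
\end{equation}

\begin{lemma}\label{acc}
For each $f$, $\Lambda(f)=\Gamma(f)\cap\cU$. Every nonempty family of sets $\Lambda(f)$ has a maximal member.
\end{lemma}

\begin{proof}
If $u\in\cU$ and $u'\in\Lambda(f)$, then $\lim_t\|L_{(u+u')(t)}f-L_{u(t)}f\|=0$. So $u\in\Lambda(f)$ if and only if $u+u'\in\Lambda(f)$, which gives the first statement. The second follows because the groups $\Gamma(f)$ are subgroups of one finitely generated abelian group.
\end{proof}

The next result is a version for contractions of the projection theorem of Bergelson, Furstenberg, and McCutcheon \cite{BFM}.

\begin{theorem}\label{proj}
For each $u\in\cU$, $Q_u$ is an orthogonal projection, and
\[\lim_h\lim_tL_{u(t+h)-u(t)}=Q_u\]
in the weak operator topology.
\end{theorem}

\begin{proof}
We use induction on the degree, the case $u=0$ being trivial. Let $\cU'$ be the set of polynomial flows of smaller degree than $u$, including $0$. Call $f$ {\it pure\/} if $Q_{u'}f\in\{f,0\}$ for every $u'\in\cU'$.

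The orthogonal complement $W$ of the set of pure vectors is invariant under these projections $Q_{u'}$. If $W\neq\{0\}$, choose $f\in W\setminus\{0\}$ with $\Lambda(f)$ maximal. Since $\Lambda(Q_{u'}f)\supseteq\Lambda(f)\cup\{u'\}$, either $Q_{u'}f=0$ or $u'\in\Lambda(f)$. Then $f$ is pure, a contradiction. So the pure vectors span a dense subspace.

Now $\partial_hu\in\cU'$ for almost all $h$, so $\lim_hQ_{\partial_hu}f$ exists in norm when $f$ is pure. Hence $Q_{\partial_hu}$ converges strongly to an orthogonal projection $Q'$ commuting with $G$, and
\begin{equation}\label{twostep}
\lim_h\lim_tL_{u(t+h)-u(t)}=\lim_hL_{u(h)}Q_{\partial_hu}=Q_uQ'.
\end{equation}

Let $V$ support $f$ and $g$, and assume that $Q'f=0$. For $(a,b)\in\Pi$ choose disjoint infinite lists of points in $\kappa^{-1}(a)\setminus V$. Form $z(t)$ from $\kappa$ by writing $b$ at the first $u_{ab}(t)$ points of the list for $(a,b)$. Then $\flow(z(t),z(t+h))=u(t+h)-u(t)$ for almost all $(h,t)$. By (\ref{twostep}) and Lemma \ref{vdC}, $f_{z(t)}\to0$ weakly. Thus $\langle Q_uf,g\rangle=\lim_t\langle f_{z(t)},g\rangle=0$. Local vectors are dense in $\ker Q'$, because $1-Q'$ preserves supports. Therefore $Q_u=Q_uQ'$, and (\ref{twostep}) is the asserted formula.

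If $Q'f=f$, then $\lim_h\lim_t\|L_{\partial_hu(t)}f-f\|=0$. So, weakly,
\[Q_uf=\lim_h\lim_tL_{u(t+h)}f=\lim_h\lim_tL_{u(h)}L_{u(t)}f=Q_u^2f.\]
Thus $Q_u$ is an idempotent contraction, that is, an orthogonal projection.
\end{proof}

\section{Primitive extensions}\label{secprim}

Fix a $G$-invariant Borel probability measure $\mu$ on $X$. A {\it factor\/} is a $G$-invariant $\sigma$-algebra of measurable sets, taken modulo null sets. For a factor $\cY$, let $\cB(\cY)$ be the algebra of bounded local $\cY$-measurable functions. We write $\cB$ when $\cY$ is the full $\sigma$-algebra. Conditional expectation on $\cY$ commutes with $G$, so $\cB(\cY)$ is dense in $L^2(\cY)$. Unmarked norms are $L^2$ norms.

Given $\cY$, let $\E$ denote conditional expectation on $\cY$, and let $\mu=\int\mu_x\,d\mu(x)$ be the corresponding disintegration. The measure $\hat\mu=\int\mu_x\times\mu_x\,d\mu(x)$ is $G$-invariant. It satisfies $\int f\otimes g\,d\hat\mu=\int\E f\,\E g\,d\mu$. The functions $f\otimes g$ with $f,g\in\cB$ span a dense subspace of $L^2(\hat\mu)$, which is therefore a $G$-space.

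We regard members of $L^2(\hat\mu)$ as kernels, and write $H^T(x,y)=H(y,x)$,
\[(H*\varphi)(x)=\int H(x,y)\varphi(y)\,d\mu_x(y),\quad(H\circ J)(x,y)=\int H(x,\xi)J(\xi,y)\,d\mu_x(\xi).\]
These operations commute with $G$. Each of the last two is $L^2$-continuous in either argument when the other is bounded.

\begin{theorem}\label{structure}
Let $\cY$ be a factor other than the full $\sigma$-algebra. There are a factor $\cY'\supsetneq\cY$ and a local $H_0\in L^2(\hat\mu)$ with the following properties. Put $\Lambda=\Lambda(H_0)$, and let $\cK$ be the set of bounded local kernels $J$ with $\Lambda\subseteq\Lambda(J)$.
\begin{itemize}
\item[(1)] The functions $J*\varphi$, for $J\in\cK$ and $\varphi\in\cB$, span a dense subspace of $L^2(\cY')$.
\item[(2)] If $u\in\cU\setminus\Lambda$, $f\in\cB(\cY')$, and $\E f=0$, then $Q_u(f\otimes f)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the nonzero kernels $Q_{u_1}\cdots Q_{u_r}(f\otimes f)$ with $r\geq0$, $f\in\cB$, and $\E f=0$. There is at least one, and all are bounded and local. By Lemma \ref{acc} choose one, $H_0$, for which $\Lambda=\Lambda(H_0)$ is maximal. Let $f_0$ be the function from which it arises.

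Let $Q$ be the product of the $Q_u$ over a finite subset of $\Lambda$ generating $\Gamma(H_0)$. By Lemma \ref{acc} and Theorem \ref{proj}, $Q$ is the orthogonal projection onto $\{H:\Lambda\subseteq\Lambda(H)\}$. Maximality gives
\begin{equation}\label{max}
QQ_u(f\otimes f)=0\qquad(u\in\cU\setminus\Lambda,\ f\in\cB,\ \E f=0).
\end{equation}

The set $\cK$ is $G$-invariant and contains $1$. By (\ref{rigid}) it is closed under pointwise products, transposition, and $\circ$. Let $\cY'$ be the factor generated by the functions in (1). It contains $\cY$, since $1*\varphi=\E\varphi$. The inclusion is proper, since $f_0\perp L^2(\cY)$ while
\[\langle H_0*f_0,f_0\rangle=\langle H_0,f_0\otimes f_0\rangle=\|H_0\|^2>0.\]

To prove (1), let $g\in L^2(\mu)$ be orthogonal to all the functions $J*\varphi$. Equivalently, $J*g=0$ for all $J\in\cK$. Let $g'=\prod_{i=1}^qJ_i*\varphi_i$, where $J_i\in\cK$, $\varphi_i\in\cB$, and $|\varphi_i|\leq1$. Then
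\[\E(gg')(x)=\int\prod_i\varphi_i(y_i)\Big(\int g(y)\prod_iJ_i(y,y_i)\,d\mu_x(y)\Big)\,d\mu_x^q(y_1,\ldots,y_q).\]
With $J=\prod_i(J_i\circ J_i^T)\in\cK$, the Cauchy-Schwarz inequality gives $\|\E(gg')\|^2\leq\langle g,J*g\rangle=0$. So $g$ is orthogonal to the algebra generated by the functions $J*\varphi$, and hence to $L^2(\cY')$.

To prove (2), assume that $|f|\leq1$, and put $H=Q_u(f\otimes f)$ and $g=H*f$. The kernel $H$ is a norm limit of convex combinations $H'=\sum_i\theta_if_i\otimes f_i$ with $f_i\in Gf$. We have $H'*f=\sum_i\theta_i\E(f_if)f_i$, so $g\in L^2(\cY')$. For $J\in\cK$, convexity gives
\[\|J*(H'*f)\|^2\leq\sum_i\theta_i\|J*f_i\|^2=\langle H',J^T\circ J\rangle.\]
Passing to the limit and using (\ref{max}),
\[\|J*g\|^2\leq\langle H,J^T\circ J\rangle=\langle QH,J^T\circ J\rangle=0.\]
So $g\perp L^2(\cY')$ by (1), and $g=0$. Finally, $\|H\|^2=\langle H,f\otimes f\rangle=\langle g,f\rangle=0$.
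\end{proof}

\section{Mixing for arrays}\label{secmix}

In this section $\cY$, $\cY'$, $H_0$, $\Lambda$, and $\cK$ are as in Theorem \ref{structure}.

\begin{definition}
An {\it array\/} is a finite matrix $\langle a_{ic}\rangle$ over $\A$, with a nonempty set $R$ of rows, in which each column $c$ has a {\it label\/} $j_c\in[\ell]$ and a {\it size\/} $P_c\in\cQ$ of degree at most $j_c$. To {\it realize\/} it outside $V$, choose for almost all $t$ disjoint sets $W_c(t)\subseteq I\setminus V$ with $|W_c(t)|=P_c(t)$. Then let $z_i(t)$ equal $a_{ic}$ on each $W_c(t)$ and equal $\kappa$ elsewhere.
\end{definition}

We have $\flow(z_i(t),z_{i'}(t))=u_{ii'}(t)$, where the $(a,b)$ entry of $u_{ii'}\in\cU$ is the sum of the $P_c$ with $(a_{ic},a_{i'c})=(a,b)$. Write $i\sim i'$ if $u_{ii'}\in\Lambda$. This is an equivalence relation, by (\ref{rigid}) applied to $H_0$.

\begin{theorem}\label{mixing}
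Given an array and functions $f_i\in\cB(\cY')$ for $i\in R$, realize the array outside a common support of the $f_i$. Then
\begin{equation}\label{mixeq}
\lim_t\Big\|\E\prod_{i\in R}(f_i)_{z_i(t)}-\prod_{C\in R/\sim}\E\prod_{i\in C}(f_i)_{z_i(t)}\Big\|=0.
\end{equation}
\end{theorem}

By Lemma \ref{type}, the norm in (\ref{mixeq}) does not depend on the realization. We first show how to remove equivalent rows.

\begin{lemma}\label{delete}
Let $i\sim i'$ be different rows of an array. If Theorem \ref{mixing} holds for the array without row $i$, then it holds for the array.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. Approximate $f_i$ within $\epsilon$ by a finite sum of functions $J*\varphi$, as in Theorem \ref{structure}(1). Approximate each $J$ by a finite sum of kernels $g\otimes g'$ with $g,g'\in\cB$, so closely that the errors, each multiplied by the corresponding $\|\varphi\|_\infty$, add up to less than $\epsilon$. Realize the array outside a support of all the functions and kernels involved.

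Since $\lim_t\|J_{z_i(t)}-J_{z_{i'}(t)}\|=0$, for almost all $t$ the function $(f_i)_{z_i(t)}$ is within $3\epsilon$ of the finite sum of the terms
\[\E\big(g'_{z_{i'}(t)}\varphi_{z_i(t)}\big)\,g_{z_{i'}(t)}.\]
Taking conditional expectation on $\cY'$, we may assume that each $g\in\cB(\cY')$.

As a function of $(f_i)_{z_i(t)}$, the expression inside the norm in (\ref{mixeq}) is linear over $L^\infty(\cY)$, with $L^2$ operator norm at most $2\prod_{j\neq i}\|f_j\|_\infty$. Substituting one of the displayed terms gives a uniformly bounded function times the corresponding expression for the smaller array, with $f_{i'}g$ in place of $f_{i'}$. That expression tends to $0$. So the limit in (\ref{mixeq}) is at most $6\epsilon\prod_{j\neq i}\|f_j\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
We use a form of Bergelson's PET induction \cite{B87}. Let $\dist(i,i')$ be the largest label of a column in which rows $i$ and $i'$ differ, or $0$ if there is none. It satisfies the ultrametric inequality. Choose a base row, named $0$. For $j\in[\ell]$, let $e_j$ be the number of classes into which the relation $\dist<j$ divides the rows at distance exactly $j$ from row $0$. We induct on the {\it weight\/} $(e_\ell,\ldots,e_1)$, ordered lexicographically.

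Deleting a row other than $0$ does not increase the weight. So by Lemma \ref{delete} we may assume that the rows are pairwise inequivalent. We may also assume that there are at least two rows. The expression in (\ref{mixeq}) is multilinear, and it vanishes if $f_i$ is $\cY$-measurable for all $i\neq0$. Writing $f_i=\E f_i+(f_i-\E f_i)$, we may therefore assume that $\E f_k=0$ for some row $k\neq0$, and that all $|f_i|\leq1$. We must show that $\lim_t\|\E\prod_i(f_i)_{z_i(t)}\|=0$.

Let $V$ be a common support. Choose disjoint infinite lists in the sets $\kappa^{-1}(a_{0c})\setminus V$, one for each column, and let $W_c(t)$ consist of the first $P_c(t)$ points of list $c$. Then $z_0(t)=\kappa$. In $L^2(\hat\mu)$ put $x_t=\prod_{i\neq0}(f_i\otimes f_i)_{z_i(t)}$. Then $\|\E\prod_i(f_i)_{z_i(t)}\|^2=\langle f_0\otimes f_0,x_t\rangle$, and
\begin{equation}\label{inner}
\langle x_{t+h},x_t\rangle=\Big\|\E\prod_{i\neq0}(f_i)_{z_i(t)}(f_i)_{z_i(t+h)}\Big\|^2.
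\end{equation}
By Lemma \ref{vdC} it suffices to show that $\lim_h\lim_t\langle x_{t+h},x_t\rangle=0$.

For almost all $h$ we define a new array, with two rows $i$ and $i^+$ for each $i\neq0$. Each old column $c$ is kept, with the entry $a_{ic}$ in both rows. If $j_c\geq2$, we add a column of label $j_c-1$ and size $\partial_hP_c$, with the entry $a_{0c}$ in row $i$ and $a_{ic}$ in row $i^+$. (If $j_c=1$, then $\partial_hP_c=0$.) Attach $f_i$ to row $i$ and $(f_i)_{z_i(h)}$ to row $i^+$.

Let $z'$ be a realization of the new array outside $V\cup\bigcup_cW_c(h)$. Since $P_c(t+h)=P_c(t)+P_c(h)+\partial_hP_c(t)$, the families
\[\langle z_i(t),\,z_i(t+h)\rangle_{i\neq0}\qquad\hbox{and}\qquad\langle z'_i(t),\,z_i(h)\sqcup z'_{i^+}(t)\rangle_{i\neq0}\]
have the same type for almost all $t$. So by (\ref{compose}) we may compute (\ref{inner}) from the new array.

We claim that the new array has smaller weight. Choose as its base a row $i_0\neq0$ for which $m=\dist(i_0,0)$ is least; here $m\geq1$ because $i_0\not\sim0$. Distances between old rows are unchanged, and $\dist(i,i^+)<\dist(i,0)$. For $j>m$, the rows at distance $j$ from $i_0$ are the $i$ and $i^+$ with $\dist(i,0)=j$, and $i^+$ is in the class of $i$. So $e_j$ is unchanged. If $\dist(i,0)=m$, then again $i^+$ is at distance less than $m$ from $i$, and the class of $i_0$ is no longer counted. So $e_m$ decreases by $1$. The induction hypothesis therefore applies.

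Next we claim that, for almost all $h$, the $\sim$-class of $k$ in the new array is contained in $\{k,k^+\}$. Let $i\notin\{0,k\}$. Then $k\not\sim i$, and the polynomial flow from $k$ to $i^+$ is $u_{ki}+\partial_hu_{0i}$. Suppose that it is in $\Lambda$ for almost all $h$. Choose $h_1,\ldots,h_\ell$ so that this holds for every $h_\alpha$ with $\emptyset\neq\alpha\subseteq[\ell]$. The map $h\mapsto\partial_hu_{0i}$ is polynomial of degree less than $\ell$ and vanishes at $0$. Hence
\[-u_{ki}=\sum_{\emptyset\neq\alpha\subseteq[\ell]}(-1)^{|\alpha|}\big(u_{ki}+\partial_{h_\alpha}u_{0i}\big)\in\Gamma(H_0).\]
By Lemma \ref{acc}, $u_{ki}\in\Lambda$, a contradiction. This proves the claim.

Apply (\ref{mixeq}) to the new array, and bound by $1$ every factor except that of the class of $k$. If that class is $\{k\}$, its factor is $0$. So in either case, with $u=u_{0k}\notin\Lambda$ and $H=f_k\otimes f_k$,
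\[\lim_t\langle x_{t+h},x_t\rangle\leq\lim_t\big\|\E\big((f_k)_{z_k(t)}(f_k)_{z_k(t+h)}\big)\big\|^2=\lim_t\langle L_{u(t+h)-u(t)}H,H\rangle.\]
By Theorem \ref{proj} the limit of the right side in $h$ is $\langle Q_uH,H\rangle$. This is $0$ by Theorem \ref{structure}(2).
\end{proof}

\section{Polynomial recurrence}\label{secrec}

Fix $P_1,\ldots,P_n\in\cQ$. The induction requires configurations with several parameters.

\begin{definition}
For $s\in\ben$ let $\cP_s=\{\alpha\subseteq[s]:1\leq|\alpha|\leq\ell\}$ and $C_s=(\A^n)^{\cP_s}$. For $\alpha\in\cP_s$ and $\vec t=(t_1,\ldots,t_s)$, put
\[P_i^\alpha(\vec t\,)=\Big(\prod_{j\in\alpha}\Delta_{t_j}\Big)P_i(0).\]
For almost all $\vec t$, choose disjoint sets $W_{\alpha,i}\subseteq I$ of sizes $P_i^\alpha(\vec t\,)$, outside a support of the functions under discussion. For $a\in C_s$, let $z_a=z_a(\vec t\,)$ equal $a(\alpha)_i$ on each $W_{\alpha,i}$ and equal $\kappa$ elsewhere.

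A factor $\cY$ is {\it recurrent\/} if, for every $s$ and every $E\in\cY$ with $1_E$ local and $\mu(E)>0$,
\[\lim_{\vec t}\mu\Big(\bigcap_{a\in C_s}E_{z_a(\vec t\,)}\Big)>0.\]
Here $E_z$ is the set with indicator $(1_E)_z$.
\end{definition}

As before, the choice of the sets $W_{\alpha,i}$ is immaterial.

\begin{lemma}\label{reps}
In the situation of Theorem \ref{structure}, for each $s$ there are a set $R_s\subseteq C_s$ and a map $a\mapsto a^*$ from $C_s$ to $R_s$ such that
\begin{itemize}
\item[(1)] $\lim_{\vec t}\|J_{z_a}-J_{z_{a^*}}\|=0$ for all $J\in\cK$ and $a\in C_s$, and
\item[(2)] $\lim_{\vec t}\big\|\E\prod_{a\in R_s}f_{z_a}-\prod_{a\in R_s}(\E f)_{z_a}\big\|=0$ for all $f\in\cB(\cY')$.
\end{itemize}
\end{lemma}

\begin{proof}
The {\it $j$th layer\/} of $a\in C_s$ is its restriction to $\{\alpha:\max\alpha=j\}$. For such $\alpha$ and almost all $(t_1,\ldots,t_{j-1})$, the polynomial $t_j\mapsto P_i^\alpha(\vec t\,)$ is in $\cQ$, since it arises from $P_i$ by applying $\partial_{t_m}$ for the $m\in\alpha\setminus\{j\}$. So the possible $j$th layers are the rows of an array in the variable $t_j$, with all labels $\ell$. There are only finitely many equivalence relations on these rows, so $\sim$ is the same for almost all $(t_1,\ldots,t_{j-1})$.

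Let $R^j$ be a set of representatives for this relation. Let $R_s=R^1\times\cdots\times R^s$, and obtain $a^*$ by replacing each layer of $a$ by its representative. Changing one layer at a time and using (\ref{rigid}) gives (1).

We prove (2) by induction on $s$, assuming that $|f|\leq1$. Fix $t_1,\ldots,t_{s-1}$ and the sets $W_{\alpha,i}$ of the first $s-1$ layers. Put $g=\prod_{a\in R_{s-1}}f_{z_a}$ and $g'=\prod_{a\in R_{s-1}}(\E f)_{z_a}$; if $s=1$, put $g=f$ and $g'=\E f$. By (\ref{compose}), the two products in (2) are $\prod_{b\in R^s}g_{z_b(t_s)}$ and $\prod_{b\in R^s}g'_{z_b(t_s)}$. For almost all $(t_1,\ldots,t_{s-1})$ the rows $b\in R^s$ are pairwise inequivalent. So by Theorem \ref{mixing} the limit in $t_s$ of the norm in (2) is at most $|R^s|\,\|\E g-g'\|$. This has limit $0$ by the induction hypothesis.
\end{proof}

\begin{definition}
Let $\BB$ be a finite nonempty set. Given nonempty subsets $\gamma_1<\cdots<\gamma_s$ of $[N]$ and $\alpha\subseteq\bigcup_j\gamma_j$, put $\tilde\alpha=\{j:\alpha\cap\gamma_j\neq\emptyset\}$. A map $\iota:\BB^{\cP_s}\to\BB^{\cP_N}$ is a {\it copy\/} if, for some such $\gamma_j$, we have $\iota(a)(\alpha)=a(\tilde\alpha)$ when $\alpha\subseteq\bigcup_j\gamma_j$, while $\iota(a)(\alpha)$ is independent of $a$ for all other $\alpha$.
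\end{definition}

We have $1+\Delta_{t_\gamma}=\prod_{j\in\gamma}(1+\Delta_{t_j})$, and differences of $P_i$ of order greater than $\ell$ vanish. So $P_i^\eta(t_{\gamma_1},\ldots,t_{\gamma_s})=\sum_{\tilde\alpha=\eta}P_i^\alpha(t_1,\ldots,t_N)$ for $\eta\in\cP_s$. Thus, for a copy $\iota:C_s\to C_N$, the two families
\begin{equation}\label{copytype}
\langle z_{\iota(b)}(t_1,\ldots,t_N)\rangle_{b\in C_s}\qquad\hbox{and}\qquad\langle z_b(t_{\gamma_1},\ldots,t_{\gamma_s})\rangle_{b\in C_s}
\end{equation}
have the same type.

We need a form of Theorem \ref{PHJ} with several parameters. Results of this kind are used in \cite{BM,ZK}; we include the derivation.

\begin{lemma}\label{color}
For all $\BB$, $s$, and $r$ there is $N$ such that every $r$-coloring of $\BB^{\cP_N}$ is constant on the image of some copy of $\BB^{\cP_s}$.
\end{lemma}

\begin{proof}
For $s=1$, choose for each $\alpha\in\cP_N$ a tuple $e(\alpha)\in[N]^\ell$ whose set of entries is $\alpha$. Then $e(\alpha)\in\gamma^\ell$ exactly when $\alpha\subseteq\gamma$. Give $x\in\BB^{[N]^\ell}$ the color of $x\circ e$ and apply Theorem \ref{PHJ}.

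Let $s>1$ and let $N'$ work for $(\BB,s-1,r)$. Let $\BB'$ be the set of functions from the power set of $[N']$ to $\BB$. Let $N''$ work for $(\BB',1,r')$, where $r'$ is the number of $r$-colorings of $\BB^{\cP_{N'}}$. Put $N=N'+N''$, and let $\cP''$ consist of the members of $\cP_N$ which miss $[N']$.

For $x\in\BB^{\cP_{N'}}$ and $y\in(\BB')^{\cP''}$ define $[x,y]\in\BB^{\cP_N}$ by
\[[x,y](\alpha)=\begin{cases}x(\alpha)&\hbox{if }\alpha\subseteq[N'],\\ y(\alpha\setminus[N'])(\alpha\cap[N'])&\hbox{otherwise.}\end{cases}\]
Given an $r$-coloring $\chi$, color $y$ by the function $x\mapsto\chi([x,y])$. We get $\gamma_s$ and a copy $b\mapsto y_b$ $(b\in\BB')$ such that $\chi([x,y_b])$ depends only on $x$. For this coloring of $x$, choose a monochromatic copy $\iota'$ with sets $\gamma_1<\cdots<\gamma_{s-1}$.

For $a\in\BB^{\cP_s}$ define $b(a)\in\BB'$ by $b(a)(\alpha)=a(\tilde\alpha\cup\{s\})$ if $\alpha\subseteq\gamma_1\cup\cdots\cup\gamma_{s-1}$ and $|\alpha|<\ell$, and by a fixed letter otherwise. Then $\iota(a)=[\iota'(a|_{\cP_{s-1}}),y_{b(a)}]$ is a monochromatic copy.
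\end{proof}

\begin{lemma}\label{lift}
In the situation of Theorem \ref{structure}, if $\cY$ is recurrent, then so is $\cY'$.
\end{lemma}

\begin{proof}
Let $E\in\cY'$ have positive measure, with $f=1_E$ local. Let $s\in\ben$ and $m=|C_s|$. Choose $\eta\in(0,1)$ with $\mu\{\E f>\eta\}>0$, and $\epsilon>0$ with $\epsilon+25m\epsilon^2\leq\eta^m/2$. Write $\|\cdot\|_x$ for the norm of $L^2(\mu_x)$. By Theorem \ref{structure}(1), choose $f'=\sum_{i=1}^qJ_i*\varphi_i$, with $J_i\in\cK$ and $\varphi_i\in\cB$, so close to $f$ that
\[Y=\{x:\E f(x)>\eta\hbox{ and }\|f-f'\|_x<\epsilon\}\]
has positive measure. Then $Y\in\cY$ and $1_Y$ is local. Let $c$ bound all $|J_i|$ and $|\varphi_i|$.

On any probability space, a kernel bounded by $c$ defines an operator of Hilbert-Schmidt norm at most $c$. For each $k$, this operator is within $c/\sqrt k$ in operator norm of one with rank less than $k$ and norm at most $c$. So there is $r$, depending only on $q$, $c$, and $\epsilon$, with the following property. For any $q$ kernels $K_i$ bounded by $c$ on a probability space, the set $\{\sum_iK_ig_i:\|g_i\|_\infty\leq c\}$ splits into $r$ pieces of $L^2$ diameter at most $\epsilon$.

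Take $N$ from Lemma \ref{color} for $(\A^n,s,r)$. From now on $\vec t=(t_1,\ldots,t_N)$. Put $Y(\vec t\,)=\bigcap_{a\in C_N}Y_{z_a}$. Since $\cY$ is recurrent, $\theta=\lim_{\vec t}\mu(Y(\vec t\,))>0$.

For $a,a'\in C_N$, write $a\approx a'$ if $\lim_{\vec t}\|(J_i)_{z_a}-(J_i)_{z_{a'}}\|=0$ for all $i$. This is an equivalence relation. Let $\bar a$ be a chosen representative of the class of $a$, and put
\[g_a=\sum_{i=1}^q(J_i)_{z_{\bar a}}*(\varphi_i)_{z_a}.\]
Then $\lim_{\vec t}\|f'_{z_a}-g_a\|=0$. By (\ref{idem}) and (\ref{copytype}), both parts of Lemma \ref{reps} remain true with $z_{\iota(b)}$ in place of $z_b$, for every copy $\iota:C_s\to C_N$. In particular $\iota(b)\approx\iota(b^*)$ for all $b\in C_s$.

There are only finitely many copies. So by Chebyshev's inequality there are sets $Y'(\vec t\,)\subseteq Y(\vec t\,)$, with $\lim_{\vec t}\mu(Y'(\vec t\,))=\theta$, such that every $x\in Y'(\vec t\,)$ satisfies
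\begin{itemize}
\item[(i)] $\|f_{z_a}-g_a\|_x<2\epsilon$ for all $a\in C_N$, and
\item[(ii)] $\mu_x\big(\bigcap_{b\in R_s}E_{z_{\iota(b)}}\big)>\eta^m-\epsilon$ for every copy $\iota$.
\end{itemize}

Fix $\vec t$. For almost every $x\in Y'(\vec t\,)$ we color $C_N$ as follows. For each representative $\bar a$, take a splitting into $r$ numbered pieces for the kernels $(J_i)_{z_{\bar a}}$ on $(X,\mu_x)$. The color of $a$ is the number of the piece containing $g_a$. If $a\approx a'$ and they have the same color, then $\|f_{z_a}-f_{z_{a'}}\|_x\leq5\epsilon$ by (i).

Let $\iota$ be a monochromatic copy. Then $\mu_x(E_{z_{\iota(b)}}\triangle E_{z_{\iota(b^*)}})\leq25\epsilon^2$ for all $b\in C_s$. With (ii) this gives
\[\mu_x\Big(\bigcap_{b\in C_s}E_{z_{\iota(b)}}\Big)\geq\eta^m-\epsilon-25m\epsilon^2\geq\eta^m/2.\]
The copy depends on $x$, so we sum over all copies and then integrate:
\[\sum_\iota\mu\Big(\bigcap_{b\in C_s}E_{z_{\iota(b)}(\vec t\,)}\Big)\geq\frac{\eta^m}2\,\mu(Y'(\vec t\,)).\]
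The right side has a positive limit. By (\ref{idem}) and (\ref{copytype}), every term on the left has the limit $\lim_{t_1,\ldots,t_s}\mu(\bigcap_{b\in C_s}E_{z_b})$, which is therefore positive.
\end{proof}

\begin{theorem}\label{recurrent}
The full $\sigma$-algebra of $(X,\mu)$ is recurrent.
\end{theorem}

\begin{proof}
The trivial factor is recurrent. Consider the factor generated by a chain of recurrent factors. Let $E$ belong to it, with $1_E$ local and $\mu(E)>0$, and let $s\in\ben$. The conditional expectations of $1_E$ along the chain converge to $1_E$ in $L^2$. So for some member $\cY$ of the chain, the set $Y=\{\E1_E>1-1/(2|C_s|)\}$ has positive measure. Its indicator is local, and
\[\mu\Big(\bigcap_{a\in C_s}E_{z_a}\Big)\geq\frac12\,\mu\Big(\bigcap_{a\in C_s}Y_{z_a}\Big).\]
Thus the generated factor is recurrent. By Zorn's Lemma there is a maximal recurrent factor. By Theorem \ref{structure} and Lemma \ref{lift} it is the full $\sigma$-algebra.
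\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell=\max_i\deg P_i$. Shrinking $B$, assume that $P_i(t)>0$ for all $i$ and all $t\in B$. Suppose that there are counterexamples $D_N$ for infinitely many $N$, and take $\mu$ from Lemma \ref{corr}. The set $E=\{x:x(\kappa)=1\}$ has positive measure, $1_E$ is local, and $E_z=\{x:x(z)=1\}$.

Apply Theorem \ref{recurrent} with $s=1$, so that $C_1=\A^n$. We obtain $t\in B$ with $\mu(\bigcap_{\vec a\in\A^n}E_{z_{\vec a}(t)})>0$. Hence some $D_N$ contains a family $\langle w_{\vec a}\rangle_{\vec a\in\A^n}$ of the same type as $\langle z_{\vec a}(t)\rangle$. For each $i$ there are exactly $P_i(t)$ positions at which every $w_{\vec a}$ has the letter $a_i$. At the remaining positions all the $w_{\vec a}$ agree. So $w_{\vec a}=w(\vec a)$ for a word $w\in S_n$ with $|w|_{v_i}=P_i(t)$, a contradiction.
\end{proof}

\section{Combining structures}\label{seccombine}

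We now return to Theorem \ref{HSZth}. The words $\nu(w)$ may have different lengths, so we use a two sided form of upper Banach density on $S_0$.

\begin{definition}
For $D\subseteq S_0$ let
\[d^*(D)=\inf_\rho\ \sup_{x,y\in\A^*}\rho(\{w:xwy\in D\}),\]
where $\rho$ ranges over the finitely supported probability measures on $\A^*$.
\end{definition}

If $D$ is piecewise syndetic, as witnessed by $K$, then $d^*(D)\geq1/|K|$. Positive density is a strictly weaker property, as the set of words of squarefree length shows.

\begin{lemma}\label{subst}
Let $\nu:S_n\to S_0$ be an $S_0$-preserving homomorphism. There are words $y_1,\ldots,y_n\in\A^*$ such that $\nu(w)$ is obtained from $w$ by substituting $y_i$ for each $v_i$.
\end{lemma}

\begin{proof}
Let $c=v_1\cdots v_n$. For $x\in S_n$ we have $\nu(xv_i)\nu(c)=\nu(x)\nu(v_ic)$. So $e=|\nu(xv_i)|-|\nu(x)|$ does not depend on $x$. Taking $x=cv_i^j$ for all $j$ shows that $e\geq0$. If $y_i$ is the prefix of $\nu(v_ic)$ of length $e$, the same equation gives $\nu(xv_i)=\nu(x)y_i$. Also $\nu(xa)=\nu(x)a$ for $a\in\A$. Now compute $\nu(c)\nu(w)=\nu(cw)$ one letter of $w$ at a time, and cancel $\nu(c)$.
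\end{proof}

\begin{theorem}\label{semigroup}
Let $P_1,\ldots,P_n\in\bez[x_1,\ldots,x_d]$ be positive, and let $B$ belong to an idempotent of $\beta(\ben^d)$. Let $F$ be a finite nonempty set of $S_0$-preserving homomorphisms on $S_n$, and let $d^*(D)>0$. There exist $w\in S_n$ and $t\in B$ such that $\nu(w)\in D$ for all $\nu\in F$ and $|w|_{v_i}=P_i(t)$ for all $i\in[n]$.
\end{theorem}

\begin{proof}
Let $\BB\subseteq\A^*$ consist of the words $y_i$ which Lemma \ref{subst} gives for the members of $F$. Regard $\BB$ as an alphabet, and let $N$ be large enough in Theorem \ref{main} for $\BB$ and $\delta=d^*(D)/2$. Let $e$ be the map which replaces each letter of $\BB$ by the word it names and leaves variables unchanged.

Apply the definition of $d^*$ to the image under $e$ of the uniform measure on $\BB^N$. We get $x,y\in\A^*$ such that $D'=\{w\in\BB^N:xe(w)y\in D\}$ has density at least $\delta$. Let $w'$ and $t$ be given by Theorem \ref{main} for $D'$, and put $w=xe(w')y$. For each $\nu\in F$ we have $\nu(w)=xe(w'(\vec b))y$ for some $\vec b\in\BB^n$, so $\nu(w)\in D$.
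\end{proof}

For cancellative $T$, Theorem \ref{HSZth} is the case of the next corollary in which $r=0$ and $D$ is piecewise syndetic.

\begin{corollary}\label{matrix}
Let $T$, $M$, $\psi$, and $p_1,\ldots,p_k$ be as in Theorem \ref{HSZth}, with $T$ cancellative, and let $B_i\in p_i$ for $i\in[k]$. Let $r\in\omega$ and let $P_1,\ldots,P_r\in\bez[x_1,\ldots,x_n]$ be positive. Let $F$ be a finite nonempty set of $S_0$-preserving homomorphisms on $S_{n+r}$, and let $d^*(D)>0$. There is $w\in S_{n+r}$ such that
\begin{itemize}
\item[(1)] $\nu(w)\in D$ for all $\nu\in F$;
\item[(2)] $M\psi(w')\in B_1\times\cdots\times B_k$, where $w'$ is $w$ with $v_{n+1},\ldots,v_{n+r}$ deleted; and
\item[(3)] $|w|_{v_{n+j}}=P_j(|w|_{v_1},\ldots,|w|_{v_n})$ for $1\leq j\leq r$.
\end{itemize}
\end{corollary}

\begin{proof}
By \cite[Theorem 3.4]{HSZ}, an $S_0$-independent homomorphism from $S_n$ to a commutative cancellative semigroup is the composition of $w\mapsto(|w|_{v_1},\ldots,|w|_{v_n})$ with a homomorphism on $\ben^n$. So $M\psi(w)=\theta(|w|_{v_1},\ldots,|w|_{v_n})$ for a homomorphism $\theta:\ben^n\to\widetilde T^k$. Here $\widetilde T\supseteq T$ is the abelian group in which the matrix product is computed.

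By \cite[Corollary 4.22]{HS}, $\theta$ extends to a continuous homomorphism from $\beta(\ben^n)$ to $(\beta\widetilde T)^k$. The hypothesis says that $(p_1,\ldots,p_k)$ is in the closure of $\theta[\ben^n]$. Its preimage is thus a nonempty compact subsemigroup, which contains an idempotent $p$. Then $B=\theta^{-1}[B_1\times\cdots\times B_k]\cap\ben^n\in p$. Apply Theorem \ref{semigroup} to $B$ and the polynomials $x_1,\ldots,x_n,P_1,\ldots,P_r$.
\end{proof}

A general $S_0$-independent homomorphism can depend on the order of the variables, which our method does not control. In that generality we do not obtain conclusion (3). The passage to positive density still holds, by an argument close to the one used for $J$-sets in \cite{CG}. With $C=(\beta T)^k$ and $\phi=M\psi$, the next theorem covers the remaining cases of Theorem \ref{HSZth}.

\begin{theorem}
Let $\phi$ be an $S_0$-independent homomorphism from $S_n$ into the topological center of a compact right topological semigroup $C$. Let $U$ be a neighborhood of an idempotent in the closure of $\phi[S_n]$. If $F$ and $D$ are as in Theorem \ref{semigroup}, then some $w\in S_n$ has $\phi(w)\in U$ and $\nu(w)\in D$ for all $\nu\in F$.
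\end{theorem}

\begin{proof}
As in the previous proof, $\phi^{-1}[U]$ belongs to an idempotent of $\beta S_n$. So it contains all increasing finite products from some sequence $\langle w_j\rangle_{j=1}^\infty$. For each $N$ there are $x,y\in\A^*$ such that
\[\{(\nu_1,\ldots,\nu_N)\in F^N:x\nu_1(w_1)\cdots\nu_N(w_N)y\in D\}\]
has density at least $d^*(D)/2$. For large $N$, Theorem \ref{DHJ} gives a variable word over $F$ with all instances in this set. Let $w_j'=w_j$ if its $j$th letter is the variable, and $w'_j=\nu_j(w_j)$ if that letter is $\nu_j$. Then $w=xw'_1\cdots w'_Ny$ is as required.
\end{proof}

\section{Compact subsemigroups of $(\beta\ben)^k$}\label{seccpt}

Let $F$ be a finite nonempty set of $S_0$-preserving homomorphisms on $S_k$. Let $\Omega_F$ be the set of $(q_1,\ldots,q_k)\in(\beta\ben)^k$ with the following property: for every piecewise syndetic $D$ and all $B_i\in q_i$, some $w\in S_k$ has $\nu(w)\in D$ for $\nu\in F$ and $|w|_{v_i}\in B_i$ for $i\in[k]$.

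By \cite[Theorem 4.5]{HSZ}, $\Omega_F$ is a compact semigroup which contains every idempotent of $(\beta\ben)^k$. Question 4.10 of \cite{HSZ} asks whether it is the smallest such semigroup, either for the set $F$ of substitutions of letters or for some other $F$. The answer to both parts is no. This application uses Theorem \ref{semigroup} only for piecewise syndetic sets.

\begin{theorem}
For every $k$ and $F$, some compact subsemigroup of $(\beta\ben)^k$ contains all the idempotents but does not contain $\Omega_F$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of $q\in\beta\ben$ each of whose members contains a set $\{x,y,x+y\}$. It is closed and contains the idempotents. We recall the well known argument that it is a semigroup. Let $q,q'\in\Sigma$ and $A\in q+q'$. Choose $x,y,x+y$ in $\{m:-m+A\in q'\}$, and then choose $x',y',x'+y'$ in
\[(-x+A)\cap(-y+A)\cap(-(x+y)+A).\]
Then $A$ contains $x+x'$, $y+y'$, and their sum. So $\Sigma^k$ is a compact subsemigroup containing the idempotents of $(\beta\ben)^k$.

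Let $q$ be the image of an idempotent of $\beta\ben$ under $t\mapsto t^3$. By Theorem \ref{semigroup}, $(q,\ldots,q)\in\Omega_F$. The set of cubes belongs to $q$, and no sum of two positive cubes is a cube. So $q\notin\Sigma$.
\end{proof}

Adding the letters of a word shows that any restriction on $|w|_{v_1}$ which can be imposed in Theorem \ref{DHJ}, for all alphabets, can also be imposed on the dilation factor in the multidimensional Szemer\'edi Theorem. We do not know whether the converse holds.

\begin{question}
Let $B\subseteq\ben$. Suppose that for every $r$ and every finite $K\subseteq\bez^r$, each subset of $\bez^r$ of positive upper Banach density contains a set $x+tK$ with $t\in B$. Can one require in Theorem \ref{DHJ} that $|w|_{v_1}\in B$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B87} V. Bergelson, {\it Weakly mixing PET}, Ergodic Theory Dynam. Systems {\bf 7} (1987), 337--349.

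\bibitem{B96} V. Bergelson, {\it Ergodic Ramsey theory -- an update}, in Ergodic Theory of $\bez^d$ Actions, London Math. Soc. Lecture Note Ser. {\bf 228} (1996), 1--61.

\bibitem{BFM} V. Bergelson, H. Furstenberg, and R. McCutcheon, {\it IP-sets and polynomial recurrence}, Ergodic Theory Dynam. Systems {\bf 16} (1996), 963--974.

\bibitem{BL96} V. Bergelson and A. Leibman, {\it Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. {\bf 9} (1996), 725--753.

\bibitem{BL99} V. Bergelson and A. Leibman, {\it Set-polynomials and polynomial extension of the Hales-Jewett Theorem}, Ann. of Math. {\bf 150} (1999), 33--75.

\bibitem{BM} V. Bergelson and R. McCutcheon, {\it An ergodic IP polynomial Szemer\'edi theorem}, Mem. Amer. Math. Soc. {\bf 146} (2000), no. 695.

\bibitem{BR} V. Bergelson and F. Richter, {\it Van der Waerden's theorem on arithmetic progressions -- a survey of some historical and modern developments}, arXiv:2603.25922.

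\bibitem{CG} A. Chakraborty and S. Goswami, {\it Hales-Jewett type configurations in small sets}, arXiv:2009.00772.

\bibitem{FK78} H. Furstenberg and Y. Katznelson, {\it An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. {\bf 34} (1978), 275--291.

\bibitem{FK85} H. Furstenberg and Y. Katznelson, {\it An ergodic Szemer\'edi theorem for IP-systems and combinatorial theory}, J. Analyse Math. {\bf 45} (1985), 117--168.

\bibitem{FK91} H. Furstenberg and Y. Katznelson, {\it A density version of the Hales-Jewett theorem}, J. Analyse Math. {\bf 57} (1991), 64--119.

\bibitem{HS} N. Hindman and D. Strauss, {\it Algebra in the Stone-\v Cech compactification}, second edition, de Gruyter, Berlin, 2012.

\bibitem{HSZ} N. Hindman, D. Strauss, and L. Zamboni, {\it Combining extensions of the Hales-Jewett Theorem with Ramsey Theory in other structures}, Electron. J. Combin. {\bf 26}(4) (2019), \#P4.23. Our numbering follows arXiv:1807.01485.

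\bibitem{M} R. McCutcheon, {\it The wildcard set's size in the density Hales-Jewett theorem}, Electron. J. Combin. {\bf 18} (2011), \#P114.

\bibitem{O} G. Olshanski, {\it Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$}, Leningrad Math. J. {\bf 1} (1990), 983--1014.

\bibitem{Po} D. H. J. Polymath, {\it A new proof of the density Hales-Jewett theorem}, Ann. of Math. {\bf 175} (2012), 1283--1327.

\bibitem{W} M. Walters, {\it Combinatorial proofs of the polynomial van der Waerden theorem and the polynomial Hales-Jewett theorem}, J. London Math. Soc. {\bf 61} (2000), 1--12.

\bibitem{Ze} R. Zelada, {\it Polynomial maps which are not good for nice recurrence and applications}, arXiv:2607.27582.

\bibitem{ZK} P. Zorin-Kranich, {\it A nilpotent IP polynomial multiple recurrence theorem}, J. Analyse Math. {\bf 123} (2014), 183--225.

\end{thebibliography}

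\end{document}
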